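\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Obig}{{\mathcal O}}

\title{Herman's Theory via Almost Invariant Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Khanin--Teplinsky theorem: a $C^{2+\alpha}$ circle diffeomorphism $T$ with rotation
number of Diophantine class $D_\delta$ is linearized by a $C^{1+\alpha-\delta}$ change of variable. The invariant
density is obtained as the limit of the normalized functions $\sqrt{(T^{q_n})'}/|T^{q_n}-\mathrm{Id}|$. An exact
identity for commuting maps compares each of these functions with the next, so no refinement of Denjoy's
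inequality is needed.
\end{abstract}

\section{Introduction}

For $\delta\ge0$, let $D_\delta$ be the set of irrational $\rho$ such that $q^{1+\delta}|q\rho-p|$ is bounded away
from zero over all integers $p$ and $q\ge1$. This note contains a new proof of the following result of K.~Khanin
and A.~Teplinsky \cite{KT}.

\begin{theorem}\label{thm}
Suppose that $0\le\delta<\alpha\le1$ and $\alpha-\delta<1$. Every orientation-preserving circle diffeomorphism $T$
of class $C^{2+\alpha}$ whose rotation number $\rho$ lies in $D_\delta$ is conjugate to the rotation by $\rho$
through a diffeomorphism of class $C^{1+\alpha-\delta}$.
\end{theorem}

\noindent (For $\alpha=1$ we only assume that $T''$ is Lipschitz. The statement covers the whole range
$0<\delta<\alpha\le1$ of the preprint version of \cite{KT}, and also the case $\delta=0$ of the journal version.)

Global linearization theory goes back to M.~Herman \cite{H} and J.-C.~Yoccoz \cite{Y}; see \cite{EFK} for a survey.
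Smoothness below $C^3$ was treated by Khanin and Sinai \cite{KS,SK} and by Katznelson and Ornstein \cite{KO}, whose
examples show that the exponent in Theorem~\ref{thm} is optimal. Weaker assumptions on $T''$ are studied in
\cite{TXL,LW}.

The simplest earlier proof known to us is that of \cite{KT}. It first solves two successive recurrences to obtain a
sharp form of Denjoy's inequality. It then bounds the product of the error term and the partial quotient by counting
segments in nested dynamical partitions. Finally, it builds the invariant density along an orbit, splitting long
iterates into the maps $T^{q_n}$. We use neither the recurrences, nor the counting, nor the splitting. Instead we
consider the explicit vector fields
$$
v_n=\frac{|T^{q_n}-\mathrm{Id}|}{\sqrt{(T^{q_n})'}}.
$$
Because of the square root, $v_n$ is invariant up to a cross-ratio distortion, and the logarithmic derivative of
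$v_n/v_{n-1}$ is also expressed through cross-ratio distortions (Proposition~\ref{prop:identities}). Hence
$v_n/v_{n-1}$ is almost constant. The Diophantine condition makes the errors summable, and the same estimate gives
the sharp H\"older exponent of the limit.

Several ideas are borrowed. Lemmas~\ref{lemma:taylor} and~\ref{lemma:iterates} are differential forms of the
cross-ratio estimates of \cite{KT}. Exploiting the commutation of two nearly M\"obius return maps is an idea of the
renormalization approach \cite{KS,St,KT}. The comparison of consecutive displacements with those of the rotation
comes from \cite{Y}, and Proposition~\ref{prop:sum} is a shortened form of the arguments in \cite{Y,KT} that compare
their rates of decay. The form $\sqrt{f'}\,dx/|f(x)-x|$ is the length element of the graph of $f$ in the Lorentz
metric $dx\,dy/(x-y)^2$, which is familiar in the geometry of the Schwarzian derivative \cite{DO}. The last step is
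Bernstein's classical summation. What we have not met elsewhere is the use of $v_n$ for linearization, and
identity~(\ref{eq:bracket}).

The only results used without proof are basic properties of continued fractions and the three textbook facts
stated in Subsection~\ref{sect:Denjoy}.

\section{Cross-ratio tools}

In this section $f$ and $g$ are increasing $C^2$ diffeomorphisms of $\R$. For $x\ne y$ put
$$
c_f(x,y)=\log\frac{\sqrt{f'(x)f'(y)}\,(y-x)}{f(y)-f(x)}.
$$
This is half the logarithm of the cross-ratio distortion of the degenerate quadruple $(x,x,y,y)$. It tends to zero
as $x\to y$, does not change when a constant is added to $f$, and satisfies
\begin{equation}\label{eq:chain}
c_{f\circ g}(x,y)=c_f(g(x),g(y))+c_g(x,y).
\end{equation}
We write $\partial c_f$ for its derivative in the first variable:
\begin{equation}\label{eq:dc}
\partial c_f(x,y)=\frac{f''(x)}{2f'(x)}-\frac1{y-x}+\frac{f'(x)}{f(y)-f(x)}.
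\end{equation}

\begin{lemma}\label{lemma:taylor}
If $f$ is a lift of a $C^{2+\alpha}$ circle diffeomorphism, then $\partial c_f(x,y)=\Obig(|y-x|^\alpha)$ for
$0<|y-x|\le2$.
\end{lemma}
\begin{proof}
Put $s=y-x$ and $a=f''(x)/(2f'(x))$. The quotient $Q=(f(y)-f(x))/(sf'(x))$ is bounded away from zero, and
$Q=1+as+\Obig(|s|^{1+\alpha})$ by Taylor's formula. Hence $1/Q=1-as+\Obig(|s|^{1+\alpha})$, while the right-hand
side of (\ref{eq:dc}) equals $a+(1/Q-1)/s$.
\end{proof}

To a map $f$ without fixed points we attach the positive $C^1$ function
$$
v_f(x)=\frac{|f(x)-x|}{\sqrt{f'(x)}}.
$$

\begin{proposition}\label{prop:identities}
Let $f$ and $g$ commute, and let $f$ have no fixed points. Write $y=f(x)$, $z=g(x)$ and $t=f(z)=g(y)$. Then
\begin{equation}\label{eq:invariance}
v_f(g(x))=g'(x)\,v_f(x)\,e^{-c_g(x,y)}.
\end{equation}
If $g$ has no fixed points either, then, with $R=\sqrt{f'(x)/f'(z)}$,
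\begin{equation}\label{eq:bracket}
\Bigl(\log\frac{v_f}{v_g}\Bigr)'(x)=\frac{R\,(t-x)}{(y-x)(z-x)}\left(e^{c_f(x,z)}-e^{c_g(x,y)}\right)
-\partial c_f(x,z)+\partial c_g(x,y).
\end{equation}
\end{proposition}
\begin{proof}
Differentiating $f\circ g=g\circ f$ gives $f'(z)g'(x)=g'(y)f'(x)$. Therefore
$$
v_f(z)=\frac{|g(y)-g(x)|}{\sqrt{f'(z)}}=\frac{|g(y)-g(x)|\,g'(x)}{\sqrt{g'(x)g'(y)}\,\sqrt{f'(x)}},
$$
which is (\ref{eq:invariance}). Next, we eliminate $f''$ by means of (\ref{eq:dc}) at the pair $(x,z)$:
\begin{align*}
(\log v_f)'(x)&=\frac{f'(x)-1}{y-x}-\frac{f''(x)}{2f'(x)}\\
&=\frac{f'(x)}{y-x}+\frac{f'(x)}{t-y}-\frac1{y-x}-\frac1{z-x}-\partial c_f(x,z)\\
&=\frac{R\,(t-x)}{(y-x)(z-x)}\,e^{c_f(x,z)}-\frac1{y-x}-\frac1{z-x}-\partial c_f(x,z).
\end{align*}
The last step uses $f'(x)/(t-y)=R\,e^{c_f(x,z)}/(z-x)$, which is the definition of $c_f(x,z)$. Exchanging $f$ and
$g$ exchanges $y$ and $z$. It preserves $t$, and it preserves $R$ because $f'(x)/f'(z)=g'(x)/g'(y)$. Subtracting the
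two formulas gives (\ref{eq:bracket}).
\end{proof}

\section{Circle diffeomorphisms}

\subsection{Settings and notation}

Let $T$ be as in Theorem~\ref{thm}, and put $\beta=\alpha-\delta\in(0,1)$. Fix the lift $F$ of $T$ with rotation
number $\rho\in(0,1)$. Functions on the circle $\R/\Z$ are identified with $1$-periodic functions on $\R$. Constants
in $\Obig(\cdot)$ depend only on $T$, $\alpha$ and $\delta$, and $a\asymp b$ means that $a=\Obig(b)$ and
$b=\Obig(a)$.

Let $p_n/q_n$, $n\ge0$, be the convergents of $\rho$, starting from $p_0/q_0=0/1$, and let
$\Delta_n=|q_n\rho-p_n|$. The numbers $q_n\rho-p_n$ alternate in sign, and
$$
\Delta_{n+1}<\Delta_n,\qquad \Delta_{n+2}<\Delta_n/2,\qquad q_{n+1}\Delta_n<1.
$$
Since $1/\Delta_n=\Obig(q_n^{1+\delta})$ for $\rho\in D_\delta$, the last inequality gives
\begin{equation}\label{eq:Dioph}
\Delta_{n-1}/\Delta_n=\Obig(\Delta_{n-1}^{-\delta}).
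\end{equation}

The maps $F_n=F^{q_n}-p_n$ have no fixed points, and they commute with $F$ and with each other. Let $I_n(x)$ be the
segment with endpoints $x$ and $F_n(x)$, and put
$$
m_n(x)=|I_n(x)|,\qquad l_n=\max m_n,\qquad J_n(x)=I_{n-1}(x)\cup I_n(x).
$$

\subsection{Denjoy's theory}\label{sect:Denjoy}

The following facts are classical for $C^2$ circle diffeomorphisms with irrational rotation number; see \cite{H} or
\cite[Chapter~I]{MS}.

{\bf A}. The points $F^i(x)-k$, $i,k\in\Z$, are ordered on $\R$ like the numbers $i\rho-k$. For $n\ge1$, the
segments $F^iI_{n-1}(x)$, $0\le i<q_n$, and $F^iI_n(x)$, $0\le i<q_{n-1}$, project to arcs with disjoint interiors
that cover the circle.

{\bf B}. (Denjoy's inequality.) $\log F_n'=\Obig(1)$.

{\bf C}. $T$ has an invariant probability measure $\mu$, and $\int(F^q(x)-x)\,d\mu=q\rho$ for all $q$. In
particular, $\int m_n\,d\mu=\Delta_n$.

\begin{lemma}\label{lemma:geometry}
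Let $n\ge1$ and $J=J_n(x)$.

{\rm(a)} $l_n\le l_{n-1}<1$, and $l_n$ tends to zero exponentially.

{\rm(b)} The segments $F^iJ$, $0\le i<q_n$, cover the circle. Each has length at most $2l_{n-1}$, and their total
length is at most $2$.

{\rm(c)} $|J|=\Obig(m_{n-1}(\xi))$ for every $\xi\in J$.
\end{lemma}
\begin{proof}
All the inclusions below are read off from {\bf A}. We have $l_0<1$ and $I_n(x)\subset I_{n-1}(F_n(x))$. This gives
the inequalities in (a) and, together with the partition in {\bf A}, statement (b). The segment $I_n(x)$ contains
the two adjacent segments $I_{n+2}(x)$ and $F_{n+2}I_{n+2}(x)$. By {\bf B}, $m_n\ge(1+b)m_{n+2}$ for a constant
$b>0$, which completes (a). Finally, $J$ lies between $F_{n-1}^{-1}(x)$ and $F_{n-1}(x)$. It is therefore covered by
the four segments $F_{n-1}^kI_{n-1}(\xi)$, $-2\le k\le1$, and (c) follows from {\bf B}.
\end{proof}

\begin{lemma}\label{lemma:iterates}
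For $0\le j\le q_n$ and distinct points $\xi,\eta$ of $J=J_n(x)$,
$$
\partial c_{F^j}(\xi,\eta)=\Obig(l_{n-1}^\alpha/|J|),\qquad c_{F^j}(\xi,\eta)=\Obig(l_{n-1}^\alpha).
$$
In particular, these bounds hold with $F_n$ or $F_{n-1}$ in place of $F^j$.
\end{lemma}
\begin{proof}
For $0\le i\le q_n$, the oscillation of $\log(F^i)'$ on $J$ is $\Obig(\sum_{k<i}|F^kJ|)=\Obig(1)$ by
Lemma~\ref{lemma:geometry}(b). Hence $(F^i)'\asymp|F^iJ|/|J|$ on $J$. By (\ref{eq:chain}) and
Lemma~\ref{lemma:taylor},
$$
\partial c_{F^j}(\xi,\eta)=\sum_{i<j}\partial c_F(F^i(\xi),F^i(\eta))\,(F^i)'(\xi)
=\Obig\Bigl(\sum_{i<j}\frac{|F^iJ|^{1+\alpha}}{|J|}\Bigr)=\Obig\Bigl(\frac{l_{n-1}^\alpha}{|J|}\Bigr).
$$
Integrating in the first variable from $\eta$ to $\xi$ gives the second bound.
\end{proof}

\subsection{Comparison of consecutive vector fields}

Put $v_n=v_{F_n}$ and $w_n=v_n/v_{n-1}$. These functions are $1$-periodic, and $v_n\asymp m_n$ by {\bf B}. The next
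proposition is the main estimate. It uses no arithmetic assumption on the irrational number $\rho$.

\begin{proposition}\label{prop:main}
For $n\ge1$,
\begin{equation}\label{eq:main}
(\log w_n)'=\Obig(l_{n-1}^\alpha/m_n),\qquad \max w_n-\min w_n=\Obig(l_{n-1}^\alpha).
\end{equation}
\end{proposition}
\begin{proof}
Apply (\ref{eq:bracket}) to $f=F_n$ and $g=F_{n-1}$. Here $R=\Obig(1)$ by {\bf B}, and $t$ lies between $x$ and $z$
by {\bf A}, so the fraction in (\ref{eq:bracket}) is $\Obig(1/m_n(x))$. The points $x,y,z$ belong to $J_n(x)$, and
$|J_n(x)|\ge m_n(x)$. The first estimate now follows from Lemma~\ref{lemma:iterates}.

Since $w_n\asymp m_n/m_{n-1}$, we get $w_n'=\Obig(l_{n-1}^\alpha/m_{n-1})$. By Lemma~\ref{lemma:geometry}(c), the
oscillation of $w_n$ on $J_n(0)$ is then $\Obig(l_{n-1}^\alpha)$, and also $w_n=\Obig(1)$. By
Lemma~\ref{lemma:geometry}(b), every point of the circle has the form $F^j(\xi)$ with $\xi\in J_n(0)$ and
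$0\le j<q_n$. Using (\ref{eq:invariance}) with $g=F^j$, and then Lemma~\ref{lemma:iterates} on $J_n(\xi)$, we find
$$
w_n(F^j(\xi))=w_n(\xi)\exp\bigl(c_{F^j}(\xi,F_{n-1}(\xi))-c_{F^j}(\xi,F_n(\xi))\bigr)
=w_n(\xi)+\Obig(l_{n-1}^\alpha).
$$
This proves the second estimate.
\end{proof}

We normalize the fields by setting $d_n=\int v_n\,d\mu$ and $u_n=v_n/d_n$. By {\bf C}, $d_n\asymp\Delta_n$. The
ratio $d_n/d_{n-1}$ is the mean of $w_n$ with the weight $v_{n-1}\,d\mu$, so
$w_n=d_n/d_{n-1}+\Obig(l_{n-1}^\alpha)$. Dividing by $d_n/d_{n-1}$, we obtain
\begin{equation}\label{eq:ratio}
\frac{u_n}{u_{n-1}}=1+\Obig(\theta_n),\qquad\text{where}\quad
\theta_n=l_{n-1}^\alpha\,\frac{\Delta_{n-1}}{\Delta_n}.
\end{equation}

\subsection{Summability of $\theta_n$}

\begin{proposition}\label{prop:sum}
$\sum_n\theta_n<\infty$.
\end{proposition}
\begin{proof}
Call $n$ {\em bad} if $\theta_n>l_{n-1}^{\beta/2}$. Since $l_n$ decays exponentially, it suffices to show that only
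finitely many $n$ are bad. Let $M_n=\max u_n$. Then $M_n\asymp l_n/\Delta_n$, and $M_n\ge1$ because
$\int u_n\,d\mu=1$. We follow the quantity
$$
s_n=\frac{\log M_n}{\log(1/l_n)}\ge0.
$$
If $n$ is not bad, then (\ref{eq:ratio}) and $l_n\le l_{n-1}\le l_0<1$ give
$s_n\le s_{n-1}+\Obig(l_{n-1}^{\beta/2})$.

If $n$ is bad, then $1+\theta_n\le2\theta_nl_{n-1}^{-\beta/2}$, and (\ref{eq:ratio}) gives
$$
M_n=\Obig\bigl(M_{n-1}\,l_{n-1}^{\delta+\beta/2}\,\Delta_{n-1}/\Delta_n\bigr).
$$
We use this bound twice. Multiplying it by $\Delta_n$, we get $l_n=\Obig(l_{n-1}^{1+\delta+\beta/2})$. Substituting
$\Delta_{n-1}/\Delta_n=\Obig((M_{n-1}/l_{n-1})^{\delta})$, which follows from (\ref{eq:Dioph}), we get
$M_n=\Obig(M_{n-1}^{1+\delta}\,l_{n-1}^{\beta/2})$. As $l_n\to0$ and $\delta<1$, every sufficiently large bad $n$
satisfies
$$
l_n\le l_{n-1}^{1+\delta},\qquad 1\le M_n\le\bigl(M_{n-1}\,l_{n-1}^{\beta/4}\bigr)^{1+\delta},
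$$
and therefore $s_n\le s_{n-1}-\beta/4$.

Thus the nonnegative sequence $s_n$ has finite total increase, and it drops by at least $\beta/4$ at each large bad
index. Hence there are finitely many bad indices.
\end{proof}

\subsection{$C^1$-smoothness of the conjugacy}

By (\ref{eq:ratio}) and Proposition~\ref{prop:sum}, the functions $\log u_n$ converge uniformly. So $u_n$ tends to a
continuous, positive, $1$-periodic function $u$. Identity (\ref{eq:invariance}) gives
$$
u_n(F(x))=F'(x)\,u_n(x)\,e^{-c_F(x,F_n(x))},
$$
and in the limit $u\circ F=F'u$. Let $h$ be the multiple of $1/u$ with $\int_0^1h(x)\,dx=1$, and put
$\phi(x)=\int_0^xh(\xi)\,d\xi$. Then $\phi$ is a lift of a $C^1$ circle diffeomorphism, and $(\phi\circ F)'=\phi'$.
Hence $\phi\circ F\circ\phi^{-1}$ is a translation. Its rotation number is $\rho$, so $\phi\circ F=\phi+\rho$.

\subsection{$C^{\alpha-\delta}$-smoothness of the density}

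The following statement shows that $\phi'=h$ is of class $C^{\alpha-\delta}$, and so completes the proof of
Theorem~\ref{thm}.

\begin{proposition}
$\log u\in C^{\beta}$.
\end{proposition}
\begin{proof}
We now know that $u_n\asymp1$, so $m_n\asymp l_n\asymp\Delta_n$. Put $\psi_n=\log(u_{n+1}/u_n)$, and note that
$\psi_n'=(\log w_{n+1})'$. Estimates (\ref{eq:ratio}) and (\ref{eq:main}), combined with (\ref{eq:Dioph}), become
$$
\psi_n=\Obig(\Delta_n^{\beta}),\qquad \psi_n'=\Obig(\Delta_n^{\beta-1}).
$$
We have $\log u=\log u_0+\sum_{n\ge0}\psi_n$ with $\log u_0\in C^1$. Hence, for $0<r=|x-y|\le1$,
$$
\log u(x)-\log u(y)=\Obig\Bigl(r+r\sum_{\Delta_n>r}\Delta_n^{\beta-1}+\sum_{\Delta_n\le r}\Delta_n^{\beta}\Bigr)
=\Obig(r^\beta).
$$
Both sums are dominated by geometric series, because $\Delta_{n+2}<\Delta_n/2$ and $0<\beta<1$.
\end{proof}

\begin{remark}
The sharp Denjoy inequality of \cite{KT} was not needed, but it also follows from Proposition~\ref{prop:main}, for
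any irrational $\rho$ and $0<\alpha\le1$. By (\ref{eq:invariance}) with $f=g=F_n$, the value $\log F_n'(x)$ differs
from $\log v_n(F_n(x))-\log v_n(x)$ by $\Obig(l_{n-1}^\alpha)$. Write $\log v_n=\log v_0+\sum_{k=1}^n\log w_k$ and
integrate the first bound of (\ref{eq:main}) over $I_n(x)$, where $m_n(x)=\Obig(m_n(\xi))$ by
Lemma~\ref{lemma:geometry}(c). This gives
$$
\log F_n'=\Obig\Bigl(l_n+\sum_{k=1}^n l_{k-1}^\alpha\max\frac{m_n}{m_k}\Bigr)
=\Obig\Bigl(l_n+\sum_{k=1}^n l_{k-1}^\alpha\,\frac{l_n}{l_k}\Bigr).
$$
For the last step, let $k<n$ and $J=J_{k+1}(\xi)\supset I_n(\xi)$. Choose $0\le j<q_{k+1}$ so that $F^jJ$ contains
a maximum point of $m_k$; then $l_k=\Obig(|F^jJ|)$ by {\bf B}. Since $F^j$ has bounded distortion on $J$, and
$|J|\asymp m_k(\xi)$, we get $m_n(\xi)/m_k(\xi)\asymp m_n(F^j(\xi))/|F^jJ|=\Obig(l_n/l_k)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DO} C.~Duval, V.~Ovsienko, Lorentz world lines and Schwarzian derivative, {\em Funct. Anal. Appl.}
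{\bf 34} (2000), 135--137.

\bibitem{EFK} H.~Eliasson, B.~Fayad, R.~Krikorian, Jean-Christophe Yoccoz and the theory of circle diffeomorphisms,
arXiv:1810.07107.

\bibitem{H} M.~Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations,
{\em Publ. Math. IH\'ES} {\bf 49} (1979), 5--233.

\bibitem{KO} Y.~Katznelson, D.~Ornstein, The differentiability of the conjugation of certain diffeomorphisms of the
circle, {\em Ergodic Theory Dynam. Systems} {\bf 9} (1989), 643--680.

\bibitem{KS} K.~Khanin, Ya.~Sinai, A new proof of M.~Herman's theorem, {\em Comm. Math. Phys.} {\bf 112} (1987),
89--101.

\bibitem{KT} K.~Khanin, A.~Teplinsky, Herman's theory revisited, {\em Invent. Math.} {\bf 178} (2009), 333--344;
arXiv:0707.0075.

\bibitem{LW} J.~Li, L.~Wang, On $C^2$ circle diffeomorphisms with rotation numbers of constant type,
arXiv:2610.30750.

\bibitem{MS} W.~de Melo, S.~van Strien, {\em One-Dimensional Dynamics}, Springer, 1993.

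\bibitem{SK} Ya.~Sinai, K.~Khanin, Smoothness of conjugacies of diffeomorphisms of the circle with rotations,
{\em Russian Math. Surveys} {\bf 44}:1 (1989), 69--99.

\bibitem{St} J.~Stark, Smooth conjugacy and renormalisation for diffeomorphisms of the circle, {\em Nonlinearity}
{\bf 1} (1988), 541--575.

\bibitem{TXL} Z.~Tong, S.~Xiao, Y.~Li, Relation between irrationality and regularity for $C^1$ conjugacy of $C^2$
circle diffeomorphisms to rigid rotations, arXiv:2211.01590.

\bibitem{Y} J.-C.~Yoccoz, Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation
v\'erifie une condition diophantienne, {\em Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 17} (1984), 333--359.

\end{thebibliography}

\end{document}
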